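\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{qu}{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\og}{\operatorname{og}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf Graph Powers with Arbitrary Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hajiabolhassan and Taherkhani proved the duality
$G^{\alpha}\to H\iff G\to H^{-1/\alpha}$ for exponents $\alpha$ that are
quotients of odd integers. We determine its full range. It extends, with explicit
finite graphs, to every positive rational exponent. For an irrational exponent,
apart from degenerate cases, no finite graph can serve as the power or as the dual
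power. We also answer their questions on power thickness. It is always rational,
every rational number $r\geq1$ occurs for every chromatic number at least three,
and a graph of power thickness one need not be colorful.
\end{abstract}

\section{Introduction}

Graphs are finite, except for the graphs $X_\alpha(G)$ and $L_\ell(H)$ of
Section~2. Every graph has an edge, and isolated vertices are discarded. Loops are
allowed, and a graph without loops is \emph{simple}. The letter $H$ always denotes
a simple graph, and $O$ is the graph with one vertex and a loop. We write $u\sim v$
for adjacency, $G\to F$ if there is a homomorphism from $G$ to $F$, and
$G\leftrightarrow F$ if there are homomorphisms both ways. Upper and lower bounds
refer to the preorder $\to$ on finite graphs. The categorical product is
$G\times F$, and $\og(G)$ is the odd girth; a loop counts as an odd cycle. For
rational $c\geq2$, $K_c$ is the circular complete graph. The circular chromatic
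number and the circular clique number are $\chi_c(H)=\inf\{c: H\to K_c\}$ and
$\omega_c(H)=\sup\{c:K_c\to H\}$. Both are attained \cite{VI,ZH}.

An \emph{odd fraction} is a quotient $p/q$ of positive odd integers. Let $G^{1/q}$
arise from $G$ by turning each edge into a path of length $q$. The
\emph{fractional power} $G^{p/q}$ has the vertices of $G^{1/q}$, two of them being
adjacent when $G^{1/q}$ has a walk of length $p$ between them. Up to
$\leftrightarrow$, it depends only on the number $p/q$. For example, if $n$ is odd,
$C_1=O$, and $\beta<n$ is an odd fraction, then \cite[Lemma 6]{HT} gives
\begin{equation}\label{cycle}
C_n^{\beta}\leftrightarrow K_{2n/(n-\beta)} .
\end{equation}

Extending results of Gy\'arf\'as, Jensen and Stiebitz \cite{GJS}, Tardif \cite{TA}
and Hajiabolhassan \cite{HA}, Hajiabolhassan and Taherkhani constructed a dual to
the fractional power. Their main theorem \cite[Theorem 1]{HT} assumes
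$1\leq\beta<\og(G)$. This assumption is relaxed in \cite{HT2} and is absent from
the account of Foniok and Tardif \cite[Section 5]{FT1}.

\begin{alphthm}[\cite{HT,FT1}]\label{A}
For every odd fraction $\beta$ and every $H$ there is a graph $H^{-1/\beta}$ such
that, for all $G$, we have $G^{\beta}\to H$ if and only if $G\to H^{-1/\beta}$.
\end{alphthm}

Foniok and Tardif \cite{FT2} and Dalmau, Krokhin and Opr\v{s}al \cite{DKO} later
found such duals for many constructions defined by a fixed finite template. Wrochna
\cite{WR} showed that the dual powers $H^{-1/p}$ behave like subdivisions of the
box complex of $H$. The exponents, however, have remained odd fractions. The
definition gives nothing useful for other rationals, since even walk powers have
loops and even subdivisions are bipartite. The missing exponents are limits of odd
fractions, but an infinite chain of finite graphs need not have a least upper
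bound.

Such limits already occur in a parameter introduced in \cite{HT},
$$\theta_H(G)=\sup\{\beta:\ \beta\text{ is an odd fraction and }G^\beta\to H\},$$
where $\sup\emptyset=0$. It is infinite if $G$ is bipartite. If $G$ and $H$ are
non-bipartite, then $1/\og(H)\leq\theta_H(G)\leq\og(G)$. For a simple non-bipartite
graph $G$ and an integer $i\geq3-\chi(G)$, the \emph{$i$th power thickness} is
$\theta_i(G)=\theta_{K_{\chi(G)+i}}(G)$, and $\theta=\theta_0$ is the
\emph{power thickness}. For $H=K_3$ one has
$\theta_{K_3}(G)=\chi_c(G)/(3\chi_c(G)-6)$ \cite{HT,HT2}, which is rational by a
theorem of Vince \cite{VI}. Question~3 of \cite{HT} asks whether $\theta_i(G)$ is
always rational, and which numbers $r>1$ occur. We will use the fact that large
values occur.

\begin{alphthm}[\cite{HA,ST}]\label{B}
For every $n\geq3$ and every odd $p$ there is a simple graph $G$ with $\chi(G)=n$
and $G^p\to K_n$.
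\end{alphthm}

Our main result is that Theorem~\ref{A} extends to all rational exponents
(Theorem~\ref{main}) and to no others (Theorem~\ref{irr}). Section~2 proves a
duality for every real exponent in terms of two infinite graphs. Section~3 replaces
them by finite graphs when the exponent is rational, shows that $\theta_H(G)$ is
rational, and deduces that no such replacement exists at an irrational exponent.
Section~4 determines the values of power thickness and settles the question in
\cite{HT} about colorful graphs. Section~5 records some consequences and the points
that remain open.

\section{Real Powers}

We attach a metric space with an involution to each of $G$ and $H$. Infinite
distances are allowed. A map is \emph{equivariant} if it commutes with the
involutions.

\begin{defin}
The space $X(G)$ has two points $u^0,u^1$ for each vertex $u$ of $G$. For each edge
$uv$ it has two segments of length one, from $u^0$ to $v^1$ and from $u^1$ to
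$v^0$. It carries the shortest path metric $d$ and the isometric involution
$y\mapsto\bar y$ that exchanges these two directed segments. For real $\alpha>0$,
the graph $X_\alpha(G)$ has vertex set $X(G)$, with $y\sim z$ when
$d(y,\bar z)<\alpha$.
\end{defin}

\begin{lem}\label{sand}
Let $\beta$ be an odd fraction. The vertices of $G^\beta$ can be identified with
points of $X(G)$ so that $y\sim z$ if and only if $d(y,\bar z)\leq\beta$. Moreover,
$X_\beta(G)\to G^\beta\to X_\alpha(G)$ for all $\alpha>\beta$.
\end{lem}

\begin{proof}
Let $\beta=p/q$. As $q$ is odd, $X(G^{1/q})$ is $X(G)$ with distances multiplied by
$q$, so we may assume $q=1$. A walk of length $p$ from $u$ to $v$ exists exactly
when $d(u^0,v^1)\leq p$. Thus $u\mapsto u^0$ gives the identification and the second
homomorphism. For the first, send each point to a vertex $u$ with $u^0$ at distance
at most one from it. If $d(y,\bar z)<p$ and $y,z$ are sent to $u,v$, then
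$d(u^0,v^1)$ is an odd integer smaller than $p+2$, hence at most $p$.
\end{proof}

Put $V=V(H)$, and give $[0,1]^V$ the maximum norm and the coordinatewise order. For
$x\in[0,1]^V$ define $x^*\in[0,1]^V$ by
$$x^*_h=1-\max\{x_g:\ g\not\sim h\}.$$
The maximum includes $g=h$. The map $*$ is $1$-Lipschitz and reverses the order,
and $y\leq x^*$ holds if and only if $x_g+y_h\leq1$ whenever $g\not\sim h$.

\begin{defin}
Let
$$L(H)=\{x\in[0,1]^V:\ x^{**}=x,\ \max_g x_g=\max_h x^*_h=1\},$$
with the involution $*$. For $\ell>0$, an \emph{$\ell$-path} is a $1$-Lipschitz map
$[0,\ell]\to L(H)$. The graph $L_\ell(H)$ has vertex set $L(H)$, with $x\sim y$ when
there is an $\ell$-path from $x$ to $y^*$.
\end{defin}

The space $L(H)$ is a realization of Lov\'asz's complex of common neighborhoods
\cite{LO}, although we use no topology. Connections between colorings and
continuous equivariant maps are well known \cite{ST,WR}; here we need the exact
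Lipschitz constant. The averaging in the next proof is borrowed from the theory of
tight spans \cite{DR}.

\begin{lem}\label{ext}
Let $Y$ be a metric space with an isometric involution $y\mapsto\bar y$. Suppose
that a set of triples $(y,g,a)\in Y\times V\times[0,1]$, called \emph{requests},
satisfies the following conditions.
\begin{enumerate}
\item[\rm a)] Each $y\in Y$ has a request of the form $(y,g,1)$.
\item[\rm b)] If $(y,g,a)$ and $(z,h,b)$ are requests and $g\not\sim h$, then
$a+b\leq1+d(y,\bar z)$.
\end{enumerate}
Then there is an equivariant $1$-Lipschitz map $f:Y\to L(H)$ with $f(y)_g\geq a$ for
every request $(y,g,a)$.
\end{lem}

\begin{proof}
Call $f:Y\to[0,1]^V$ admissible if it is $1$-Lipschitz and
$f(w)_g+f(\bar w)_h\leq1$ for all $w\in Y$ and $g\not\sim h$. Let $f_0(w)_g$ be the
supremum of $0$ and of the numbers $a-d(w,y)$ over all requests $(y,g,a)$. By b) and
the inequality $d(w,y)+d(\bar w,z)\geq d(y,\bar z)$, the map $f_0$ is admissible.
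Given an admissible $f_k$, put
$$f_{k+1}(w)=\tfrac12\bigl(f_k(w)+f_k(\bar w)^*\bigr).$$
This map is $1$-Lipschitz and $f_{k+1}\geq f_k$. It is admissible because, for
$g\not\sim h$,
$$2\bigl(f_{k+1}(w)_g+f_{k+1}(\bar w)_h\bigr)
=\bigl(f_k(w)_g+f_k(w)^*_h\bigr)+\bigl(f_k(\bar w)^*_g+f_k(\bar w)_h\bigr)\leq2 .$$
The pointwise limit $f$ is $1$-Lipschitz, meets all requests, and satisfies
$f(w)=f(\bar w)^*$ for all $w$. Hence $f(w)^{**}=f(w)$, and a) shows that
$f(w)\in L(H)$.
\end{proof}

\begin{thm}\label{real}
Let $\alpha>0$ be real and $\ell=1/\alpha$. The following are equivalent.
\begin{enumerate}
\item[\rm a)] $\theta_H(G)\geq\alpha$.
\item[\rm b)] $X_\alpha(G)\to H$.
\item[\rm c)] There is an equivariant $\ell$-Lipschitz map $f:X(G)\to L(H)$.
\item[\rm d)] $G\to L_\ell(H)$.
\end{enumerate}
\end{thm}

\begin{proof}
Odd fractions are dense, so b) implies a) by Lemma~\ref{sand}. If a) holds, each
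finite subgraph of $X_\alpha(G)$ lies in $X_\beta(G)$ for some odd fraction $\beta$
with $G^\beta\to H$. It therefore maps to $H$, and b) follows by compactness, since
$H$ is finite.

Given a homomorphism $c:X_\alpha(G)\to H$, apply Lemma~\ref{ext} to $X(G)$ with the
metric $\ell d$ and the requests $(y,c(y),1)$. This gives c). Conversely, given $f$,
let $c(y)$ be any vertex with $f(y)_{c(y)}=1$. If $c(y)\not\sim c(z)$, then
$f(\bar z)_{c(y)}=f(z)^*_{c(y)}=0$, and so $d(y,\bar z)\geq\alpha$. Thus $c$ is a
homomorphism.

If c) holds, then $u\mapsto f(u^0)$ gives d). Conversely, let $u\mapsto x_u$ be a
homomorphism to $L_\ell(H)$. For each edge $uv$, map the segment from $u^0$ to $v^1$
along an $\ell$-path from $x_u$ to $x_v^*$, and map the other segment along the image
of this path under $*$. The resulting map is equivariant. It is $\ell$-Lipschitz on
each segment, and hence on $X(G)$.
\end{proof}

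\begin{cor}\label{scale}
For every odd fraction $\beta$ we have $\theta_H(G^\beta)\geq\theta_H(G)/\beta$.
\end{cor}

\begin{proof}
Let $f$ be as in Theorem~\ref{real}(c). If $d(y,\bar z)\leq\beta$, the image of a
shortest path from $y$ to $\bar z$ yields a $\beta\ell$-path from $f(y)$ to $f(z)^*$.
By Lemma~\ref{sand}, $G^\beta\to L_{\beta\ell}(H)$.
\end{proof}

\section{Rational Powers}

For a rational exponent, the following two graphs will replace the infinite ones.

\begin{defin}
Let $\alpha=p/q>0$ be in lowest terms. Cut each segment of $X(G)$ into $2q$ closed
\emph{cells} of equal length. The graph $P_\alpha(G)$ has the cells as vertices, with
$I\sim J$ when $d(I,\bar J)<\alpha$. The graph $D_\alpha(H)$ is the subgraph of
$L_{q/p}(H)$ induced by the vectors with all coordinates in $\frac1{2p}\Z$.
\end{defin}

Thus $P_\alpha(G)$ has $4q|E(G)|$ vertices, and $D_\alpha(H)$ has at most
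$(2p+1)^{|V(H)|}$.

We first describe $\ell$-paths by finitely many inequalities. An \emph{arc} of $H$ is
an ordered pair $e=(g,h)$ of adjacent vertices. Put
$\delta_e(x)=1-\min\{x_g,x^*_h\}$, which is a $1$-Lipschitz function of $x$. Arcs
$(g,h)$ and $(g',h')$ \emph{conflict} if $g\not\sim h'$ or $g'\not\sim h$. For
$x,y\in L(H)$, an \emph{$\ell$-schedule} from $x$ to $y$ consists of arcs
$e_1,\dots,e_k$ and times $0=t_0\leq t_1\leq\dots\leq t_k=\ell$ such that
\begin{enumerate}
\item[(S1)] $\delta_{e_i}(x)\leq t_{i-1}$ for all $i$;
\item[(S2)] $\delta_{e_i}(y)\leq\ell-t_i$ for all $i$;
\item[(S3)] $t_{j-1}\geq t_i+1$ whenever $i<j$ and $e_i,e_j$ conflict;
\item[(S4)] $\|x-y\|\leq\ell$.
\end{enumerate}

\begin{lem}\label{sched}
There is an $\ell$-path from $x$ to $y$ if and only if there is an $\ell$-schedule
from $x$ to $y$. Given the schedule, the path $f$ can be chosen with
$\delta_{e_i}(f(t))=0$ for all $i$ and all $t\in[t_{i-1},t_i]$.
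\end{lem}

\begin{proof}
Let $f$ be an $\ell$-path. Each $z\in L(H)$ has $z_g=z^*_h=1$ for some $g$ and $h$,
and these vertices must be adjacent. So the closed sets
$Z_e=\{t:\delta_e(f(t))=0\}$ cover $[0,\ell]$. Given $t_{i-1}<\ell$, choose $e_i$ such
that $Z_{e_i}$ accumulates at $t_{i-1}$ from the right, and put $t_i=\max Z_{e_i}$.
No arc is chosen twice, so the process reaches $\ell$. Both $t_{i-1}$ and $t_i$ lie
in $Z_{e_i}$, which gives (S1) and (S2), and (S4) is clear. If $z_g=1$, $w^*_{h}=1$
and $g\not\sim h$, then $w_g=0$ and $\|z-w\|=1$. Applying this to $f(t_i)$ and
$f(t_{j-1})$, in the appropriate order, gives (S3).

Conversely, take a schedule with $e_i=(g_i,h_i)$. Let $Y$ consist of two copies of
$[0,\ell]$, at infinite distance and exchanged by the involution. On the first copy
make the requests
$$(0,g,x_g),\quad(\ell,g,y_g)\quad(g\in V),\qquad
(t,g_i,1)\quad(t_{i-1}\leq t\leq t_i),$$
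and on the second copy the requests
$$(0,h,x^*_h),\quad(\ell,h,y^*_h)\quad(h\in V),\qquad
(t,h_i,1)\quad(t_{i-1}\leq t\leq t_i).$$
Consider requests $(s,g,a)$ on the first copy and $(t,h,b)$ on the second, with
$g\not\sim h$. We need $a+b\leq1+|s-t|$. By (S1), (S2) and (S4),
$$a\leq\min\{x_g+s,\ y_g+\ell-s\},\qquad b\leq\min\{x^*_h+t,\ y^*_h+\ell-t\}.$$
Since $x_g+x_h^*\leq1$ and $y_g+y_h^*\leq1$, this suffices if either request is of
one of the first two kinds. If both are of the third kind, they come from
conflicting arcs, and $|s-t|\geq1$ by (S3).

Let $f$ be the restriction to the first copy of the map from Lemma~\ref{ext}. Then
$f(0)\geq x$ and $f(0)^*\geq x^*$. The second inequality gives $f(0)\leq x^{**}=x$,
so $f(0)=x$. Likewise $f(\ell)=y$. The requests of the third kind give the last
assertion.
\end{proof}

The next lemma will be used both to round coordinates and to perturb them.

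\begin{lem}\label{round}
Let $\ell,\ell'>0$, and let $S\subseteq\R$ be closed, with $0\in S$ and $S=-S=S+1$.
Let $r:S\to\R$ be non-decreasing and satisfy, for all $s,s'\in S$,
$$r(-s)=-r(s),\qquad r(s+1)=r(s)+1,\qquad
s'-s\leq\ell\ \Longrightarrow\ r(s')-r(s)\leq\ell' .$$
Apply $r$ to vectors coordinatewise, and let $x,y\in L(H)\cap S^V$. Then
$r(x)\in L(H)$ and $r(x^*)=r(x)^*$. If there is an $\ell$-schedule from $x$ to $y$,
then there is an $\ell'$-schedule from $r(x)$ to $r(y)$ with all times in
$r(S)\cup\{\ell'\}$.
\end{lem}

\begin{proof}
The map $r$ fixes $0$ and $1$ and commutes with maxima, minima and $s\mapsto1-s$.
This proves the first assertions, and shows that $\delta_e(x)\in S$ and
$\delta_e(r(x))=r(\delta_e(x))$.

In the given schedule, replace each $t_i$ with $i<k$ by
$\max\{s\in S:s\leq t_i\}$. This operation is monotone, fixes $S$, commutes with
adding one, and increases no time. So we still have a schedule. Now keep the arcs,
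and put $t'_i=r(t_i)$ for $i<k$ and $t'_k=\ell'$. Conditions (S1) and (S3) do not
involve $t_k$, and $r$ preserves them. Condition (S4) follows from the last
hypothesis on $r$. For $1\leq i<k$, that hypothesis with $s'=t_i$ and
$s=-\delta_{e_i}(y)$ gives $t'_i+\delta_{e_i}(r(y))\leq\ell'$. This is (S2), and it
also shows that $t'_i\leq t'_k$. Finally, $\delta_{e_k}(r(y))=r(0)=0$.
\end{proof}

\begin{thm}\label{finite}
For every rational $\alpha>0$,
$$P_\alpha(G)\to H\iff\theta_H(G)\geq\alpha\iff G\to D_\alpha(H).$$
\end{thm}

\begin{proof}
Let $\alpha=p/q$ and $\ell=q/p$. Sending each point to a cell containing it shows
that $X_\alpha(G)\to P_\alpha(G)$, and $D_\alpha(H)$ is a subgraph of $L_\ell(H)$. By
Theorem~\ref{real}, each outer condition implies the middle one.

Suppose that $\theta_H(G)\geq\alpha$, and take a homomorphism $u\mapsto x_u$ from $G$
to $L_\ell(H)$. The function
$$r(s)=\frac{\lfloor ps\rfloor+\lceil ps\rceil}{2p}$$
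is odd and non-decreasing, and it commutes with adding $1/p$. So Lemma~\ref{round}
applies with $S=\R$ and $\ell'=\ell$. Together with Lemma~\ref{sched}, it shows that
$u\mapsto r(x_u)$ is a homomorphism to $D_\alpha(H)$, and that each edge has a
schedule with all times in $\frac1{2p}\Z$.

Use the paths that Lemma~\ref{sched} gives for these schedules to build
$f:X(G)\to L(H)$ as in Theorem~\ref{real}. The $2q$ cells of a segment correspond to
the intervals between consecutive points of $[0,\ell]\cap\frac1{2p}\Z$. Hence for
every cell $I$ some coordinate $c(I)$ of $f$ equals $1$ throughout $I$. If
$c(I)\not\sim c(J)$, then the coordinate $c(I)$ vanishes on $\bar J$, so
$d(I,\bar J)\geq\alpha$. Thus $c$ is a homomorphism from $P_\alpha(G)$ to $H$.
\end{proof}

For a positive rational $\alpha$ that is not an odd fraction, we now define
$$G^\alpha=P_\alpha(G),\qquad H^{-1/\alpha}=D_\alpha(H).$$
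For odd fractions these symbols keep their meaning. The following theorem is the
first half of our main result. It also shows that the definition is canonical.

\begin{thm}\label{main}
For every rational $\alpha>0$, every graph $G$ and every simple graph $H$,
$$G^\alpha\to H\iff G\to H^{-1/\alpha}.$$
Moreover, $G^\alpha$ is the least upper bound of the graphs $G^\beta$, and
$H^{-1/\alpha}$ is the greatest lower bound of the graphs $H^{-1/\beta}$, where
$\beta$ runs over the odd fractions with $\beta\leq\alpha$. In particular,
$G^\alpha\to G^\gamma$ and $H^{-1/\gamma}\to H^{-1/\alpha}$ for all rationals
$\gamma>\alpha$.
\end{thm}

\begin{proof}
By Lemma~\ref{sand}, the powers $G^\beta$ increase with the odd fraction $\beta$. Use
Theorem~\ref{A} if $\alpha$ is an odd fraction, and Theorem~\ref{finite} otherwise.
In either case, each side of the equivalence holds if and only if $G^\beta\to H$ for
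all odd fractions $\beta\leq\alpha$. This in turn means that $G\to H^{-1/\beta}$ for
all such $\beta$. Letting $H$ vary gives the least upper bound, as targets with a
loop impose no condition. Letting $G$ vary gives the greatest lower bound.
\end{proof}

Since $\omega_c$ is attained, it follows that (\ref{cycle}) holds for all rational
exponents in $(0,n)$. For instance, $C_5^2\leftrightarrow K_{10/3}$. We also record
that, for rational $\alpha$,
\begin{equation}\label{thr}
\theta_H(G)>\alpha\ \Longrightarrow\ G\to H^{-1/\alpha}\ \Longrightarrow\
\theta_H(G)\geq\alpha .
\end{equation}

We turn to the converse. Let $\dim H$ be the largest $k$ for which there is a chain
$A_0\subsetneq\dots\subsetneq A_k$ of non-empty sets, each of which is the common
neighborhood of a non-empty set of vertices of $H$. Thus $\dim H\leq\Delta(H)-1$ and
$\dim K_m=m-2$. The next proof is modeled on the tight cycle argument for the
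circular chromatic number \cite{BH,VI}.

\begin{thm}\label{rat}
If $G$ and $H$ are non-bipartite, then $\theta_H(G)$ is a rational number whose
numerator is at most $2|V(G)|\dim H+1$.
\end{thm}

\begin{proof}
Let $\ell=1/\theta_H(G)$ and $M=2|V(G)|\dim H+1$. By Theorem~\ref{real} there is a
homomorphism $u\mapsto x_u$ from $G$ to $L_\ell(H)$. For $x\in L(H)$ and $0<t\leq1$,
the equation $x=x^{**}$ says that $\{h:x_h\geq t\}$ is the common neighborhood of
$\{g:x^*_g>1-t\}$. Both sets are non-empty. So the coordinates of $x$ take at most
$\dim H+1$ positive values, one of which is $1$. Consequently
$$S=\{\pm(x_u)_h:\ u\in V(G),\ h\in V(H)\}+\Z$$
contains $0$ and consists of at most $M$ classes modulo one.

If $S$ contains a progression $s,s+\ell,\dots,s+M\ell$, then two of its terms are
congruent modulo one. Hence $j\ell$ is an integer for some $1\leq j\leq M$, and the
theorem follows.

Otherwise, for $s\in S$ let $\nu(s)$ be the largest $j$ with
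$s,s+\ell,\dots,s+j\ell\in S$, and put $\psi(s)=\nu(s)-\nu(-s)$. This function is odd
and bounded and has period one. If $s$ and $s+\ell$ lie in $S$, then
$\nu(s+\ell)=\nu(s)-1$ and $\nu(-s-\ell)=\nu(-s)+1$, so $\psi(s+\ell)=\psi(s)-2$. Put
$$r(s)=s+\varepsilon\psi(s),\qquad\ell'=\ell-2\varepsilon .$$
Then $s'-s=\ell$ implies $r(s')-r(s)=\ell'$. The set $S-S$ has finitely many classes
modulo one. Hence, for small $\varepsilon>0$, the map $r$ is increasing and
$s'-s<\ell$ implies $r(s')-r(s)\leq\ell'$. Lemmas~\ref{sched} and~\ref{round} give
$G\to L_{\ell'}(H)$. So $\theta_H(G)\geq1/\ell'>1/\ell$, a contradiction.
\end{proof}

The bound is sharp up to a factor of about two. If $m,n\geq3$ are odd and coprime,
then (\ref{cycle}) gives $\theta_{K_m}(C_n)=n(m-2)/m$, whose numerator is
$n\dim K_m$.

We also need both scales to be strictly monotone. The case $K=O$ of the following
lemma is contained in \cite[Theorem 2]{HT}, and we adapt the argument given there.

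\begin{lem}\label{fold}
Let $D$ be non-bipartite, let $\beta>1$ be an odd fraction, and let $K$ be any graph.
If $K\times D^\beta\to D$, then $K\to D$.
\end{lem}

\begin{proof}
We may assume that $D$ is simple. Let $\kappa:K\times D\to K$ be the projection.
Choose a smallest induced subgraph $C$ of $K\times D$ for which there is a
homomorphism $\rho:K\times D\to C$ preserving $\kappa$. Every endomorphism of $C$
that preserves $\kappa$ is then an automorphism. In particular, for vertices of $C$,
\begin{equation}\label{stiff}
\kappa(u)=\kappa(u')\ \text{ and }\ N_C(u)\subseteq N_C(u')\quad\Longrightarrow\quad u=u'.
\end{equation}
Since $C^\beta\to D^\beta$, the hypothesis and $\rho$ give a homomorphism
$\phi:K\times C^\beta\to C$ with $\kappa(\phi(a,z))=a$. The map
$u\mapsto\phi(\kappa(u),u)$ is an automorphism of $C$. Composing $\phi$ with its
inverse, we may assume that it is the identity.

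Write $\beta=p/q$ with $q=2s+1$, so that $p\geq q+2$. For an arc $(u,v)$ of $C$ and
$0\leq j\leq s$, let $z_j(u,v)$ be the vertex of the subdivided edge $uv$ at distance
$2j$ from $u$. We show by induction on $j$ that
$$\phi(\kappa(u),z_j(u,v))=u .$$
This holds for $j=0$. For $j\geq1$ and any neighbor $w$ of $u$, a walk of length
$q+2$ joins $z_j(u,v)$ to $z_{j-1}(w,u)$. So $\phi(\kappa(u),z_j(u,v))$ is adjacent to
every such $w$, and (\ref{stiff}) applies.

If $u,v,w,x$ is a walk in $C$, then a walk of length $q+2$ joins $z_s(u,v)$ to
$z_s(x,w)$. Hence $\kappa(u)\sim\kappa(x)$ implies $u\sim x$. It follows that if $u$
and $w$ have a common neighbor and $\kappa(u)=\kappa(w)$, then
$N_C(w)\subseteq N_C(u)$, and so $u=w$.

Therefore $\rho(a,y)=\rho(a,y')$ whenever $y$ and $y'$ have a common neighbor in $D$,
and hence whenever an even walk joins them. Take an edge $yy'$ of an odd cycle of
$D$. For every edge $ab$ of $K$ we get $\rho(a,y)\sim\rho(b,y')=\rho(b,y)$. Thus
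$K\to C\to D$.
\end{proof}

\begin{thm}\label{mono}
Let $G$ and $H$ be non-bipartite, and let $0<\alpha<\gamma$ be rational. For every
graph $K$,
\begin{align*}
K\times G^\gamma\to G^\alpha&\iff K\to G^\alpha,\\
K\times H^{-1/\alpha}\to H^{-1/\gamma}&\iff K\to H^{-1/\gamma}.
\end{align*}
\end{thm}

\begin{proof}
Only the forward implications need proof. The graph $G^\alpha$ is non-bipartite,
since $G^{1/q}$ maps to it for large odd $q$. So is $H^{-1/\gamma}$, since
$\theta_H(C_n)$ tends to infinity with odd $n$ by (\ref{cycle}). By Lemma~\ref{fold}
it suffices to find odd fractions $\beta,\beta'>1$ with
$(G^\alpha)^\beta\to G^\gamma$ and $(H^{-1/\gamma})^{\beta'}\to H^{-1/\alpha}$.

If $F=G^\gamma$ has a loop, any $\beta$ will do. Otherwise take an odd fraction
$\eta\in(\alpha,\gamma)$. Corollary~\ref{scale} gives
$\theta_F(G^\alpha)\geq\theta_F(G^\eta)\geq\gamma/\eta>1$, so $\beta$ exists. Next,
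if $1<\beta'<\gamma/\alpha$, the same corollary gives
$\theta_H((H^{-1/\gamma})^{\beta'})\geq\gamma/\beta'>\alpha$, and (\ref{thr}) applies.
\end{proof}

\begin{cor}\label{prod}
If $H$ is non-bipartite and $\alpha>0$ is rational, then for every graph $K$,
$$\theta_H(K\times H^{-1/\alpha})=\max\{\alpha,\theta_H(K)\}.$$
In particular, $\theta_H(H^{-1/\alpha})=\alpha$ whenever
$\alpha\geq1-2/\omega_c(H)$.
\end{cor}

\begin{proof}
The two projections show that the left side is at least the right side. If it were
larger, choose a rational $\gamma$ strictly between them. By (\ref{thr}) and
Theorem~\ref{mono} we would have $K\to H^{-1/\gamma}$, contrary to
$\theta_H(K)<\gamma$. For the last assertion take $K=O$, and note that
$\theta_H(O)=1-2/\omega_c(H)$ by (\ref{cycle}).
\end{proof}

We can now prove the second half of the main result.

\begin{thm}\label{irr}
Let $\alpha>0$ be irrational, and let $G$ and $H$ be non-bipartite.
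\begin{enumerate}
\item[\rm a)] If $\alpha<\og(G)$, no finite graph $F$ satisfies
$G^\beta\to F\to G^\gamma$ for all odd fractions $\beta<\alpha<\gamma$.
\item[\rm b)] If $\alpha>1-2/\omega_c(H)$, no finite graph $F$ satisfies
$H^{-1/\gamma}\to F\to H^{-1/\beta}$ for all odd fractions $\beta<\alpha<\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
a) The graph $G^\gamma$ is simple for $\gamma<\og(G)$. So such an $F$ would be simple
and non-bipartite, with $\theta_F(G)\geq\alpha$. By Theorem~\ref{rat} this inequality
is strict. Choose odd fractions with
$\alpha<\gamma<\gamma'<\theta_F(G)\leq\og(G)$. Then $G^{\gamma'}\to F\to G^\gamma$.
Theorem~\ref{mono} with $K=O$ now gives a loop in $G^\gamma$, a contradiction.

b) By (\ref{thr}) and Corollary~\ref{prod}, such an $F$ would satisfy
$\beta\leq\theta_H(F)\leq\gamma$ for all odd fractions $\beta<\alpha<\gamma$. Hence
$\theta_H(F)=\alpha$ and $F$ is non-bipartite, contrary to Theorem~\ref{rat}.
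\end{proof}

The cases that Theorem~\ref{irr} excludes are degenerate. In each of them, the
relevant powers or dual powers with exponents near $\alpha$ are all equivalent to
$K_2$ or all equivalent to $O$.

\section{Power Thickness}

Theorem~\ref{rat} shows that $\theta_i(G)$ is always rational. To describe its values
we need an estimate for complete graphs. We consider only $i\geq0$, since
$\theta_i\leq1$ for $i<0$.

\begin{lem}\label{clique}
Let $n\geq3$ and $i\geq0$.
\begin{enumerate}
\item[\rm a)] If $i\geq3$, then $\theta_i(K_n)\geq4/3$.
\item[\rm b)] If $n>2^{4i+1}$, then $\theta_i(K_n)\leq4/3$.
\end{enumerate}
\end{lem}

\begin{proof}
a) An odd $n$ can be replaced by $n+1$ at the cost of one color. By
Theorem~\ref{real} it therefore suffices, for even $n$, to cover $X(K_n)$ by $n+2$
sets $A$ with $d(A,\bar A)\geq4/3$. Split the vertices into equal classes $V_1,V_2$,
and let $u\mapsto u'$ be an involution exchanging the classes. Let $T(u^j)$ be the
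star at $u^j$ that extends a distance $1/2$ towards $v^{1-j}$ when $u$ and $v$ lie in
the same class, and a distance $1/6$ otherwise. Let $M$ be the union of the middle
parts $[1/6,5/6]$ of the segments $a^0b^1$ with $a\in V_1$ and $b\in V_2$. The sets
$M$, $\bar M$ and $A_u=T(u^0)\cup T((u')^1)$ cover $X(K_n)$.

The segments meeting $M$ share no end with those meeting $\bar M$, so
$d(M,\bar M)\geq\frac16+1+\frac16$. Since $d(u^0,u^1)=3$, the stars $T(u^0)$ and
$T(u^1)$ are at distance at least two. A path from $T(u^j)$ to $T((u')^j)$ passes
through some $v^{1-j}$, and one of $u,u'$ is not in the class of $v$. So the path has
length at least $\frac12+\frac56$. Hence $d(A_u,\bar A_u)\geq4/3$.

b) Suppose that $X_\alpha(K_n)$ has a proper $(n+i)$-coloring, where $\alpha>4/3$. Let
$B(z)$ be the closed ball of radius $1/6$ about $z$. For $u\neq v$, every point of
$B(u^0)$ is adjacent to every point of $B(v^0)$. So these $n$ balls use disjoint sets
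of colors, and at least $n-i$ of them are monochromatic. The same holds for the balls
$B(u^1)$. Call a color regular if it fills both a ball $B(u^0)$ and a ball $B(w^1)$.
At most $4i$ colors are irregular.

Let $m_{ab}$ be the midpoint of $a^0b^1$. If $a\neq u$, then
$d(m_{ab},B(u^1))\leq\frac12+\frac56$, so $m_{ab}$ has a neighbor in $B(u^0)$. Likewise
it has a neighbor in $B(w^1)$ if $b\neq w$. Thus a regular color at $m_{ab}$ must fill
$B(a^0)$ and $B(b^1)$. For each $a$ this happens for at most one $b$.

Let $S_a$ be the set of irregular colors on the points $m_{ab}$ with $b\neq a$. Since
$m_{ab}\sim m_{bc}$ for all $c\neq b$, an irregular color at $m_{ab}$ lies in
$S_a\setminus S_b$. Hence at most two vertices have the same set $S_a$, and
$n\leq2\cdot2^{4i}$.
\end{proof}

\begin{thm}\label{values}
Let $n\geq3$ and $i\geq0$. A real number $r$ equals $\theta_i(G)$ for some simple
graph $G$ with $\chi(G)=n$ if and only if $r$ is rational and $r\geq\theta_i(K_n)$.
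In particular:
\begin{enumerate}
\item[\rm a)] For each $n\geq3$, the values of $\theta$ on $n$-chromatic graphs are
exactly the rationals $r\geq1$.
\item[\rm b)] For each $i\geq1$, every rational $r\geq4/3$ is a value of $\theta_i$.
For $i\geq3$ there are no other values.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{rat} and $G\to K_n$. Conversely, put $H=K_{n+i}$
and $G_1=K_n\times H^{-1/r}$. This graph is $n$-colorable, and $\theta_H(G_1)=r$ by
Corollary~\ref{prod}. Theorem~\ref{B} gives a graph $G_2$ with $\chi(G_2)=n$ and
$\theta_H(G_2)\geq r$. The disjoint union $G$ of $G_1$ and $G_2$ has $\chi(G)=n$ and
$\theta_i(G)=r$. Part a) follows because $\theta(K_n)=1$ \cite[Corollary 2]{HT}, and
part b) follows from Lemma~\ref{clique}.
\end{proof}

A $k$-chromatic graph is \emph{colorful} if, for each proper $k$-coloring, it has a
non-empty induced subgraph within which every closed neighborhood contains all $k$
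colors. It is shown in \cite{HT} that non-bipartite colorful graphs have power
thickness one, and that the converse holds for $k=3$. The general converse is left
open there. It fails for every larger $k$.

\begin{thm}\label{colorful}
For every $k\geq4$ there is a $k$-chromatic graph $U$ with $\theta(U)=1$ that is not
colorful.
\end{thm}

\begin{proof}
Let $N>2k^{2k(k-1)}$. The vertices of $U$ are the triples $(a,b,j)$, where $a\neq b$
lie in $\{1,\dots,k\}$ and the \emph{level} $j$ lies in $\{1,\dots,N\}$. For $j<j'$,
join $(a,b,j)$ to $(a',b',j')$ when $a'\notin\{a,b\}$. The first coordinate is a
proper $k$-coloring. In any non-empty induced subgraph, a vertex $(a,b,j)$ of lowest
level does not see the color $b$. So it suffices to show that $\chi(U)=k$ and
$\theta(U)\leq1$.

Consider any proper coloring with colors from $\{1,\dots,k\}$, and two levels on which
it colors the pairs $(a,b)$ in the same way. Pairs $(a,b)$ and $(a',b')$ of equal
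color satisfy $a'\in\{a,b\}$ and $a\in\{a',b'\}$. So a color class of pairs either has
constant first coordinate or has the form $\{(a,b),(b,a)\}$. There are $k(k-1)$ pairs
and $k-1>2$. Hence, on these levels, the coloring is a permutation of the first
coordinate. Two such levels always exist, so $\chi(U)=k$.

Suppose that $\theta(U)>1$. Then there is a homomorphism $u\mapsto x_u$ from $U$ to
$L_\ell(K_k)$ with $\ell<1$. Here $x^*=\mathbf1-x$, and $L(K_k)$ consists of the
vectors with maximum $1$ and minimum $0$. Choose coordinates $\phi(u)$ and $\psi(u)$
at which $x_u$ equals $1$ and $0$, respectively. Since $\|x_u+x_v-\mathbf1\|<1$ for
$u\sim v$, both $\phi$ and $\psi$ are proper colorings. By the choice of $N$, there
are levels $j_1<j_2<j_3$ on which the pair $(\phi,\psi)$ is the same. After permuting
coordinates, we have $\phi(a,b,j)=a$ and $\psi(a,b,j)=\sigma(a)$ on these levels,
where $\sigma$ is a permutation without fixed points. Choose
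$\tau(a)\notin\{a,\sigma(a),\sigma^{-1}(a)\}$, and let $W$ consist of the vertices
$$a_1=(a,\sigma(a),j_1),\qquad a_2=(a,\tau(a),j_2),\qquad a_3=(a,\sigma(a),j_3)
\qquad(1\leq a\leq k).$$
Let $c\notin\{a,\sigma(a)\}$. Then $a_1\sim c_3$. If $c\neq\sigma^{-1}(a)$, then $a_2$
and $a_3$ are adjacent to $c_1$. If $c=\sigma^{-1}(a)$, then $a_2\sim c_3$ and
$a_3\sim c_2$. So for every $u\in W$ and $c\notin\{\phi(u),\psi(u)\}$, some neighbor
$v\in W$ of $u$ has $\phi(v)=c$.

Choose such $u$ and $c$ with $\mu=(x_u)_c$ as large as possible, and take a
corresponding $v$. Then $(x_v)_c=1$, and all other coordinates of $x_v$ are at most
$\mu$. Let $f$ be an $\ell$-path from $x_v$ to $\mathbf1-x_u$. Let $t$ be the first
time at which a coordinate other than $c$ equals $1$; it exists because
$f(\ell)_{\psi(u)}=1$. Then $t\geq1-\mu$, and $f(t)_c=1$ by continuity. Since
$f(\ell)_c=1-\mu$, we obtain $\ell\geq t+\mu\geq1$, a contradiction.
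\end{proof}

\section{Concluding Remarks}

Theorem~\ref{finite} gives a second duality at odd fractions, because the limit
$P_\alpha(G)$ of the smaller powers can lie strictly below $G^\alpha$. Take $\alpha=1$
and a simple graph $G$. The undirected \emph{arc graph} of $G$ has the arcs of $G$ as
vertices, with $(u,v)\sim(v,w)$. It is equivalent to $P_1(G)$: send both halves of
the segment $u^0v^1$ to $(u,v)$, and send $(u,v)$ back to the half containing $u^0$.
So $\theta_H(G)\geq1$ holds exactly when the arc graph of $G$ maps to $H$. This
corrects the last remark in the 2008 version of \cite{HT}, where $\theta_H(G)\geq1$ is
said to be equivalent to $G\to H$. For example, $\theta_{K_4}(K_6)\geq1$ by a standard
coloring \cite{PR}: identify the vertices of $K_6$ with the $2$-subsets of a $4$-set,
and color the arc $(A,B)$ by an element of $A\setminus B$.

For non-bipartite $G$ and $H$, the number $\theta_H(G)$ is computable.
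Theorem~\ref{rat} and the bound $\theta_H(G)\geq1/\og(H)$ leave finitely many
candidates, and Theorem~\ref{finite} tests each of them. For fixed non-bipartite $H$
and rational $\alpha>1-2/\omega_c(H)$, the graph $D_\alpha(H)$ is simple and
non-bipartite. Deciding whether $\theta_H(G)\geq\alpha$ is then NP-complete by the
theorem of Hell and Ne\v{s}et\v{r}il \cite{HN}.

Two quantitative points are not settled here. The bound in Theorem~\ref{rat} is about
twice what our examples attain. Also, for $i=1,2$, Theorem~\ref{values} shows that the
values of $\theta_i$ are the rationals in a half-line, but we know only that its left
end lies in $[1,4/3]$.

\begin{qu}
What are $\inf_{n\geq3}\theta_1(K_n)$ and $\inf_{n\geq3}\theta_2(K_n)$?
\end{qu}

\end{document}
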